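\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\title[Sendov's conjectures on Whitney constants]
{Averaged differences and a proof of Sendov's conjectures on constants in Whitney's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniform approximation on an interval by algebraic polynomials of degree less than $k$. In 1982 Sendov conjectured that the Whitney constants satisfy $W_k\le 1$ and the Whitney interpolation constants satisfy $W_k'\le 2$. We prove both conjectures for every $k$. The proof rests on a formula which recovers a function near an endpoint, up to a controlled error, from the differences issuing from that endpoint.
\end{abstract}

\section{Introduction}

Let $f$ be a real continuous function on an interval, and let $\|f\|$ be its uniform norm. Denote by $\mathcal P_{k-1}$ the algebraic polynomials of degree $\le k-1$, and put
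$$
E_{k-1}(f):=\inf_{P\in\mathcal P_{k-1}}\|f-P\|,\qquad
\Delta_h^kf(x):=\sum_{j=0}^k(-1)^j\binom kj f(x+jh).
$$
Let $\omega_k(f)$ be the supremum of $|\Delta_h^kf(x)|$ over all $x,x+kh$ in the interval. For $k\ge2$, let $If\in\mathcal P_{k-1}$ interpolate $f$ at $k$ equidistant points, both endpoints included. We write $H_j:=1+\frac12+\dots+\frac1j$.

\medskip
{\bf Theorem W} \cite{W}. {\it There are constants $W_k$, $W_k'$, depending only on $k$, such that
$$
E_{k-1}(f)\le W_k\,\omega_k(f),\qquad \|f-If\|\le W_k'\,\omega_k(f).
$$}

From now on $W_k$ and $W_k'$ are the least such constants. They do not depend on the interval, and we work on $[0,k]$. Sendov \cite{S1} conjectured that $W_k\le1$ and $W_k'\le2$, and later proved that $W_k\le6$ \cite{S2}. The best published bounds valid for all $k$ are
$$
W_k\le 2+e^{-2},\qquad W_k'\le3,
$$
due to Gilewicz, Kryakin and Shevchuk \cite{GKS}, who also obtained $W_k\le2$ for $k\le82000$. Our main results confirm the two conjectures.

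\medskip
{\bf Theorem 1.} {\it For every $k\ge1$ we have $W_k\le1$. For $k\ge8$ we have $W_k\le0.994$.}

\medskip
{\bf Theorem 2.} {\it For every $k\ge2$ we have $W_k'\le2$.}

\medskip
Whitney constants enter the algebraic form of the Jackson--Stechkin theorem. Babenko and Kryakin \cite[\S2]{BK} proved the next inequality with the constant $9.74$, and showed that $W_k\le 1$ would lower it to $4.57$. Here $\omega_{2k}(f,\delta)$ is the modulus with steps $h\le\delta$.

\medskip
{\bf Corollary.} {\it If $f\in C[-1,1]$, $k\ge5$ and $n\ge2k(2k-1)$, then
$$
E_{n-1}(f)\le4.57\,\omega_{2k}(f,2\pi/n).
$$}

For small $k$ the conjectures are known, so we shall prove Theorems 1 and 2 for $k\ge8$.

\medskip
{\bf Theorem Z.} {\it If $k\le7$, then $W_k\le1$ and $W_k'\le2$.}

\medskip\noindent
The cases $k\le3$ are in \cite{W}. For $k=4$ the first bound is due to Kryakin \cite{K1,K2} and the second to Danilenko \cite{D}. Zhelnov \cite{Z1,Z2} proved both for $k=5,6,7$. He also obtained the first for $k=8$; see \cite[Theorem B]{BK}.

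We write $f\in O_k$ if $f\in C[0,k]$ and
$$
\int_{j-1}^jf(u)\,du=0,\qquad j=1,\dots,k.
$$
The usual route to Sendov's problem goes through Kryakin's stronger conjecture that $\|f\|\le\omega_k(f)$ on $O_k$ \cite{K3,K4}. We neither prove nor use that conjecture. Instead we describe $f\in O_k$ near the endpoints, where the difficulty lies. Put
$$
m:=\lceil k/2\rceil,\qquad q(t):=\prod_{1\le i\le k,\ i\ne m}\Big(1-\frac ti\Big).
$$
The following statement is the source of both theorems.

\medskip
{\bf Theorem 3.} {\it Let $k\ge8$, $f\in O_k$ and $\omega_k(f)\le1$. Then
$$
\Big|f(x)-q(x)f(0)-\int_x^1\frac x{h^2}\,q'\Big(\frac xh\Big)\Delta_h^kf(0)\,dh\Big|\le0.786,\qquad 0<x\le1,\eqno(1)
$$
and
$$
|f(x)|\le1/2,\qquad 1\le x\le k-1.\eqno(2)
$$}

To pass from Theorem 3 to Theorem 1 we replace $q$ by an exponential. Divided differences of exponentials have constant sign. Hence, on a Chebyshev alternance, the main term in (1) costs no more than the weight of the endpoint.

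Interpolation in the mean and the averaging of differences along segments are the standard tools of the subject. They come from the work of Zhuk and Natanson \cite{ZN}, Sendov \cite{S2} and Kryakin \cite{K1}. Lemma 1 below, the method of Section 3.3 and the comparison of $If$ with interpolation in the mean belong to this circle of ideas; see \cite{GKS,K4}. To these we add a recurrence for averaged differences (Lemma 2), a continuous contraction of the net (Lemma 3), and the argument on the alternance.

\section{Averaged differences}

In this section $f\in C[0,k]$, $\omega_k(f)\le1$ and $F(y):=\int_0^yf$. Set
$$
p(t):=\prod_{i=1}^k\Big(1-\frac ti\Big),\qquad p_j(t):=\frac{p(t)}{1-t/j},\quad j=1,\dots,k,
$$
so that $q=p_m$. The fundamental Lagrange polynomials for the nodes $0,1,\dots,k$ are
$$
\ell_j(t)=(-1)^j\binom kj\frac{t\,p(t)}{t-j}.\eqno(3)
$$

A \emph{net} $(a,h)$ is a set of points $a,a+h,\dots,a+kh$ in $[0,k]$ with $h>0$. Let $\Lambda_{a,h}$ be the polynomial of degree $\le k$ interpolating $F$ on this net, and let $Q_{a,h}:=\Lambda_{a,h}'\in\mathcal P_{k-1}$. Then $f-Q_{a,h}$ has zero integral between any two nodes. In particular $f-Q_{0,1}\in O_k$.

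We average the differences whose $j$-th node stays at $a+jh$:
$$
G_j(a,h):=\int_0^1\Delta_{sh}^kf(a+jh-sjh)\,ds,\qquad j=0,\dots,k.
$$
Let $g_j$ be the supremum of $|G_j(a,h)|$ over all nets and all $f$ with $\omega_k(f)\le1$. Clearly $g_j\le1$, and reflection gives $g_j=g_{k-j}$.

\medskip
{\bf Lemma 1.} {\it We have
$$
G_j(a,h)=(-1)^j\binom kj(f-Q_{a,h})(a+jh),\qquad
\sum_{j=0}^kG_j(a,h)=\Delta_h^kf(a).\eqno(4)
$$
If $f\in O_k$, then $|f(0)|\le1$ and $|F(y)|\le|y\,p(y)|$ on $[0,k]$.}

\medskip
{\it Proof.} Differences annihilate $\mathcal P_{k-1}$, so in $G_j$ we may replace $f$ by $f-Q_{a,h}$. As $s$ runs over $[0,1]$, the $i$-th node of the difference runs from $a+jh$ to $a+ih$. Thus the terms with $i\ne j$ integrate to zero. This proves the first identity, and summation gives the second.

Let $f\in O_k$. Then $f(0)=G_0(0,1)$. For nonintegral $y$, formula (3) and $\sum\ell_i=1$ give
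$$
\int_0^1\Delta_s^kf(y-sy)\,ds=\sum_{i=0}^k(-1)^i\binom ki\frac{F(y)}{y-i}=\frac{F(y)}{y\,p(y)}.\qquad\Box
$$

The next lemma improves the trivial bound $g_j\le1$ for $j$ away from $0$, $k/2$ and $k$.

\medskip
{\bf Lemma 2.} {\it For $1\le j\le k-1$,
$$
(k-j)\,g_j\le\frac k{j+1}+j\,g_{j+1}.\eqno(5)
$$}

{\it Proof.} Fix a net $(a,h)$ and put $b:=jh/(j+1)$. The nets $(a,b)$ and $(a+b,b)$ lie in $[a,a+kh]$. Splitting the integral which defines $G_j(a,h)$ at $s=j/(j+1)$, we get
$$
|G_j(a,h)|\le\frac1{j+1}+\frac j{j+1}|G_j(a+b,b)|.
$$
After subtracting a polynomial from $f$ we may assume that $Q_{a+b,b}=0$. Then
$$
M:=\frac1b\int_a^{a+b}f(y)\,dy=\frac1b\int_a^{a+b}\Delta_b^kf(y)\,dy,\qquad |M|\le1,
$$
and $Q_{a,b}(y)=-Mp'((y-a)/b)$. Apply (4) for both nets at the point $a+(j+1)b$. Since
$$
p'(j+1)=\frac{(-1)^{j+1}}{(j+1)\binom k{j+1}},\qquad (j+1)\binom k{j+1}=(k-j)\binom kj,
$$
we obtain
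$$
(k-j)G_j(a+b,b)+(j+1)G_{j+1}(a,b)=M.
$$
Hence $g_j\le\frac1{j+1}+\frac j{j+1}\cdot\frac{1+(j+1)g_{j+1}}{k-j}$, which is (5). \hfill$\Box$

\medskip
For $k\ge8$, inequality (5) and $g_3\le1$ give
$$
g_2\le\frac79,\qquad g_1\le\frac{43}{63}.\eqno(6)
$$

Now we contract the net $(0,1)$ towards the origin until its second point reaches $x$.

\medskip
{\bf Lemma 3.} {\it Let $f\in O_k$ and $0<x\le1$. With $G_j(h):=G_j(0,h)$ and $t:=x/h$,
$$
f(x)=-\frac{G_1(x)}k+\int_x^1\sum_{j=1}^kG_j(h)\,\big(t\,p_j(t)\big)'\,\frac{dh}h,\eqno(7)
$$
where the prime denotes differentiation in $t$.}

\medskip
{\it Proof.} Differentiate the identity $\Lambda_{0,h}(jh)=F(jh)$ in $h$. By (4),
$$
(\partial_h\Lambda_{0,h})(jh)=j\,(f-Q_{0,h})(jh)=(-1)^jj\binom kj^{-1}G_j(h).
$$
The function $\partial_h\Lambda_{0,h}$ is a polynomial of degree $\le k$, so (3) yields
$$
\partial_h\Lambda_{0,h}(y)=-\sum_{j=1}^kG_j(h)\,\frac yh\,p_j\Big(\frac yh\Big).
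$$
Differentiate in $y$, put $y=x$ and integrate over $x\le h\le1$. It remains to note that $Q_{0,1}=0$ and, by (4), $f(x)=Q_{0,x}(x)-G_1(x)/k$. \hfill$\Box$

\section{Proof of Theorem 3}

From now on $k\ge8$. Put
$$
L:=-q'(0)=H_k-\frac1m.
$$
This number increases with $k$. It equals $2.46785\ldots$ for $k=8$ and $2.62896\ldots$ for $k=9$.

\subsection{The main term}
For $1\le j\le k$, $j\ne m$, set
$$
\gamma_j:=\frac1j-\frac1m,\qquad r_j(t):=\frac{q(t)}{1-t/j},\qquad w_j(t):=2r_j(t)+t\,r_j'(t).
$$
Then $t\,p_j=t\,q+\gamma_jt^2r_j$, and so
$$
(t\,p_j)'=(t\,q)'+\gamma_j\,t\,w_j.
$$
Insert this into (7). Since $G_0(h)=h^{-1}\int_0^h\Delta_s^kf(0)\,ds$, we have by (4)
$$
\sum_{j=1}^kG_j(h)=\Delta_h^kf(0)-G_0(h)=h\,G_0'(h).
$$
The terms containing $(t\,q)'$ therefore give the integrand
$$
\big(q(t)+t\,q'(t)\big)G_0'(h)=\frac d{dh}\Big(q\Big(\frac xh\Big)G_0(h)\Big)+\frac x{h^2}\,q'\Big(\frac xh\Big)\Delta_h^kf(0).
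$$
As $q(1)=0$ and $G_0(1)=f(0)$, the expression under the modulus sign in (1) equals
$$
-\frac{G_1(x)}k+\sum_{j\ne m}\gamma_j\int_x^1\frac x{h^2}\,w_j\Big(\frac xh\Big)G_j(h)\,dh.
$$
Its modulus does not exceed
$$
R:=\frac{g_1}k+\sum_{j\ne m}|\gamma_j|\,g_j\,N_j,\qquad N_j:=\int_0^1|w_j(t)|\,dt.
$$

\subsection{The remainder}
We have to show that $R\le0.786$.

\medskip
{\bf Lemma 4.} {\it For $k=8$ we have $N_1\le0.715$, $N_2\le0.58$, and $N_j\le0.546$ if $j\ge3$. For $k\ge9$ we have $N_1\le0.686$, and $N_j\le0.546$ if $j\ge2$.}

\medskip
{\it Proof.} The function $r=r_j$ is a product of positive decreasing linear functions on $[0,1)$, so it is convex there. Write
$$
w_j=r\,(2-Z),\qquad Z(t):=\sum_{i\ne j,m}\frac t{i-t}.
$$
The function $Z$ increases from $0$ and takes the value $2$ at some $t_0<1$. Indeed, for $j\ge2$ we have $Z(t)\ge t/(1-t)$, and even $t_0\le2/3$. For $j=1$ we have $Z(1)\ge H_7-1/3>2$.

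Put $r_0:=r(t_0)$. Since $\int_0^tw_j=\int_0^tr+t\,r(t)$,
$$
N_j=\int_0^{t_0}r+2t_0r_0-\int_{t_0}^1r-r(1).\eqno(8)
$$
The tangent at $t_0$ gives $r(t)\ge r_0(3-2t/t_0)$. In particular, $\int_{t_0}^1r\ge t_0r_0/4$ if $t_0\le2/3$.

Let $j\ge2$. Then $r(t)\le(1-t)e^{-\kappa t}$ with $\kappa=L-1-1/j$, and (8) implies
$$
N_j\le U(\kappa):=\max_{0\le t\le1}\Big(\int_0^t(1-u)e^{-\kappa u}\,du+\frac74\,t(1-t)e^{-\kappa t}\Big).
$$
The function $U$ decreases. The maximum is attained at the smaller root of $7\kappa t^2-(18+7\kappa)t+11=0$. For $\kappa=9/8$ this root is $0.5017\ldots$ and $U<0.546$. For $\kappa=0.96$ it is $0.5178\ldots$ and $U<0.58$. We always have $\kappa>9/8$, except for $k=8$, $j=2$, when $\kappa>0.96$.

Let $j=1$. Rewrite (8) as
$$
N_1=\int_0^1r+\Big(2t_0r_0-2\int_{t_0}^1r-r(1)\Big).
$$
If $t_0\le2/3$, the bracket is at most $\frac32t_0r_0\le r_0$. If $t_0>2/3$, the tangent bounds it by $r_0(6t_0+4/t_0-9)\le r_0$.

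Further, $1/r_0=\prod_{i\ne1,m}(1+z_i)$, where $z_i=t_0/(i-t_0)\le1/(i-1)$ and $\sum z_i=2$. The vector $(z_i)$ is majorized by $(1,\frac12,\frac13,\frac16,0,\dots)$. By concavity of $\ln(1+z)$,
$$
1/r_0\ge2\cdot\tfrac32\cdot\tfrac43\cdot\tfrac76=\tfrac{14}3.
$$
So $N_1\le\int_0^1r+3/14$.

We estimate the integral of the convex function $r$ by the trapezoidal rule. For $k=8$ the values of $r$ at $\frac14,\frac12,\frac34,1$ are less than $0.683$, $0.449$, $0.283$, $0.167$, so $\int_0^1r<0.5$. For $k=9$ they are less than $0.655$, $0.413$, $0.248$, $0.139$, so $\int_0^1r<0.4714$. For $k>9$ the function $r_1$ is not greater than for $k=9$. \hfill$\Box$

\medskip
Let $k=8$. By (6) and $g_j=g_{8-j}$,
$$
\sum_{j\ge3,\ j\ne4}|\gamma_j|g_j\le\frac1{12}+\frac1{20}+\frac1{12}\cdot\frac79+\frac3{28}\cdot\frac{43}{63}+\frac18<0.397.
$$
Hence
$$
R\le\frac{43}{63}\Big(\frac18+\frac34\cdot0.715\Big)+\frac14\cdot\frac79\cdot0.58+0.397\cdot0.546<0.781.
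$$

Let $k\ge9$, $\nu:=\lfloor k/2\rfloor$ and $S:=\sum_{j\ne m}|\gamma_j|g_j$. Pairing $j$ with $k-j$ for $1\le j<\nu$, and using $g_j\le1$ for the other indices, we get
$$
S\le\sum_{j=1}^{\nu-1}\frac{k-2j}{j(k-j)}\,g_j+\frac1\nu-\frac1k.
$$
Inequality (5) can be written in the form
$$
\frac{k-2j}{j(k-j)}\,g_j\le\frac1{j(j+1)}+\frac1{k+1}\Big(\frac1{j+1}+\frac1{k-j}\Big)+\frac{g_{j+1}-g_j}{k-j}.
$$
Sum over $1\le j<\nu$. The first terms give $1-1/\nu$, and the second terms give at most $(H_{k-1}-1)/(k+1)$. By partial summation the third terms give at most $1/(m+1)-g_1/(k-1)$. Therefore
$$
S+\frac{g_1}{k-1}\le1+\frac{H_{k-1}-1}{k+1}+\frac2{k+2}-\frac1k<1.243,
$$
because the middle expression decreases for $k\ge9$.

By (5), $g_1\le\frac{k+2}{2(k-1)}\le\frac{11}{16}$. Since $\gamma_1\le\frac{k-1}{k+1}$, also $\gamma_1g_1\le0.55$. Lemma 4 now gives
\begin{align*}
R&\le\frac{g_1}k+0.14\,\gamma_1g_1+0.546\,S\\
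&\le0.546\cdot1.243+0.14\cdot0.55+\frac{11}{16}\Big(\frac1k-\frac{0.546}{k-1}\Big)<0.786,
\end{align*}
as the last bracket is less than $0.043$. This proves (1).

\subsection{Inner points}
For $0\le a\le1$ consider the net with endpoints $a$ and $k$. Its step is $h=1-a/k$, and its nodes are
$$
y_j=j+\sigma_j,\qquad\sigma_j:=a(1-j/k).
$$
We have $Q_{a,h}(y_i)=h^{-1}\sum_jF(y_j)\ell_j'(i)$. Here $\ell_i'(i)=H_i-H_{k-i}$, and $|\ell_j'(i)|=\binom kj\binom ki^{-1}|j-i|^{-1}$ for $j\ne i$. So Lemma 1 gives
$$
\binom ki|f(y_i)|\le g_i+\frac1h\Big(\sum_{j\ne i}\frac{c_j}{|j-i|}+c_i\,|H_{k-i}-H_i|\Big),\eqno(9)
$$
where, with $\sigma=\sigma_j$,
$$
c_j:=\binom kj|y_j\,p(y_j)|=\sigma\prod_{l=1}^j\Big(1+\frac\sigma l\Big)\prod_{l=1}^{k-j}\Big(1-\frac\sigma l\Big).\eqno(10)
$$
For $j\le k/2$ this is at most $\sigma(1-\sigma^2)<0.385$. For $k/2<j<k$, Bernoulli's inequality and $\sigma\le1-j/k$ give
$$
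c_j\le\sigma\Big(\frac j{k-j}\Big)^\sigma\le\sigma\Big(1+\sigma\,\frac{2j-k}{k-j}\Big)\le\frac{2j}k\,\sigma\le\frac12.
$$
Also $c_k=0$. Thus, for all $j$,
$$
c_j\le\frac12,\qquad c_j\le a\Big(1-\frac jk\Big)\max\Big(1,\frac{2j}k\Big).\eqno(11)
$$
For $1\le i\le k-1$ we deduce from (9) that
$$
|f(y_i)|\le\frac1k\Big(1+\frac k{k-1}H_{k-1}\Big)\le\frac18+\frac{H_7}7<\frac12.
$$
Let $1\le i\le k-2$. As $a$ varies, $y_i$ covers $[i,\,i+1-i/k]$. The same estimate for $f(k-\cdot)$ covers $[i+1-(i+1)/k,\,i+1]$. This proves (2), and with it Theorem 3.

\section{Proofs of Theorem 1 and Theorem 2}

\subsection{Proof of Theorem 1}
Let $\omega_k(f)\le1$. By Chebyshev's theorem there are points $x_0<\dots<x_k$ such that
$$
E_{k-1}(f)=|\mu(f)|,\qquad\mu(f):=\sum_{i=0}^k(-1)^ia_if(x_i),\qquad a_i:=C\prod_{j\ne i}|x_i-x_j|^{-1},
$$
where $C>0$ is chosen so that $\sum a_i=1$. In terms of divided differences, $\mu(f)=(-1)^kC\,[x_0,\dots,x_k]f$.

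Restrict $f$ to $[x_0,x_k]$, rescale, and subtract a polynomial. These operations preserve $\mu(f)$ and do not increase $\omega_k(f)$. So we may assume that
$$
x_0=0,\qquad x_k=k,\qquad f\in O_k.
$$
Since $a_0/a_1=\prod_{j\ge2}(1-x_1/x_j)<1$, and likewise $a_k<a_{k-1}$, we have
$$
a_0+a_k\le1/2.\eqno(12)
$$

Define, for $x\ge0$,
$$
u(x):=e^{-Lx}f(0)-\int_0^1\frac{Lx}{h^2}\,e^{-Lx/h}\,\Delta_h^kf(0)\,dh.
$$
Then $u(0)=f(0)$ and $|u(x)|\le2e^{-Lx}$. We claim that
$$
|\mu(u)|\le a_0.\eqno(13)
$$
Put $\Phi(\lambda):=\mu(e^{-\lambda x})$. Then $\Phi(0)=0$ and $\Phi(\infty)=a_0$. Because $x_0=0$,
$$
\Phi'(\lambda)=-\mu(xe^{-\lambda x})=(-1)^{k-1}C\,[x_1,\dots,x_k]e^{-\lambda x}>0,\qquad\lambda>0.
$$
Therefore
$$
|\mu(u)|=\Big|f(0)\Phi(L)+\int_0^1\frac L{h^2}\,\Phi'\Big(\frac Lh\Big)\Delta_h^kf(0)\,dh\Big|
\le\Phi(L)+\int_L^\infty\Phi'=a_0.
$$

Next we compare $u$ with $f$. Let $\varphi(t):=e^{-Lt}-q(t)$ on $[0,1]$ and $\varphi(t):=e^{-Lt}$ for $t>1$. This function is continuous and nonnegative, and it vanishes at $0$ and at $\infty$. All zeros of $q'$ are real and greater than $1$. So $-q'(t)e^{Lt}$ is log-concave on $[0,1]$, and it equals $L$ at $t=0$. It follows that $\varphi$ first increases and then decreases. By (1), for $0<x\le1$,
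$$
|f(x)-u(x)|\le0.786+\varphi(x)+\int_x^\infty|\varphi'|\le0.786+2\max\varphi.
$$

To bound $\varphi$, note that for $0\le s\le1$
$$
1-(1-s)e^s=\sum_{l\ge2}\frac{l-1}{l!}s^l\le\frac{s^2+s^3}2.
$$
Apply this with $s=t/i$, and use $\sum_{i\ge2}(i^{-2}+i^{-3})<0.86$. For $0\le t\le1$ we get
$$
e^{Lt}q(t)\ge\Big(1-\frac{t^2+t^3}2\Big)(1-0.43\,t^2)\ge1-\frac98\,t^2.
$$
The last step amounts to $0.93+0.5t-0.215(t^2+t^3)\le9/8$, and the left side here is less than $1.11$. Hence
$$
2\max\varphi\le\frac94\max_{t\ge0}t^2e^{-Lt}=\frac9{e^2L^2}<0.2,
$$
and $|f-u|\le0.986$ on $(0,1]$.

Let $u^*$ be constructed in the same way from the right endpoint. Then $|\mu(u^*)|\le a_k$, and $|u^*|\le2e^{-7L}<10^{-6}$ on $[0,1]$. Put $v:=f-u-u^*$. We have $|v|<10^{-6}$ at $0$ and $k$, and $|v|\le0.987$ on $(0,1]$ and on $[k-1,k)$. On $[1,k-1]$, inequality (2) gives $|v|\le\frac12+4e^{-L}<0.987$. By (12) and (13),
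$$
|\mu(f)|\le(1+10^{-6})(a_0+a_k)+0.987\,(1-a_0-a_k)<0.994.
$$
Theorem 1 follows.

\subsection{Proof of Theorem 2}
The operator $I$ reproduces $\mathcal P_{k-1}$, so we may assume that $f\in O_k$ and $\omega_k(f)\le1$. Put $n:=k-1$. The interpolation nodes are $ik/n$, $i=0,\dots,n$. Let $\beta_i$ be the supremum of $\binom ni|f(ik/n)|$ over all such $f$. Then $\beta_i=\beta_{n-i}$ and $\beta_0\le1$. We first show that
$$
\max_i\beta_i\le H_n,\qquad B:=\sum_{i=1}^n\frac{\beta_i}i\le2H_n-1.\eqno(14)
$$

Let $1\le i\le n/2$, $s:=i/n$ and $\theta:=1-i/k$. In Section 3.3 take $a=s/\theta\le1$. Then
$$
y_i=\frac{ik}n,\qquad h=\frac{1-s}\theta,\qquad h^{-2}\le\Big(1+\frac{2s}k\Big)^2\le1+\frac{4s}n,\qquad\binom ni=\theta\binom ki.
$$
We have
$$
\sum_{j\ne i}\frac{1-j/k}{|j-i|}=\theta(H_i+H_{k-i})+1-2\theta
$$
and
$$
\sum_{j>k/2}\frac{(1-j/k)(2j/k-1)}{j-i}\le\frac2k\sum_{j>k/2}\Big(1-\frac jk\Big)\le\frac14.
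$$
By (11), the bracket in (9) is at most
$$
2a\theta\Big(H_{k-i}-1+\frac5{8\theta}\Big)\le2s\Big(H_k-\frac14\Big)\le2s\Big(H_n-\frac18\Big).
$$
Here we used $H_{k-i}\le H_k-1+\theta$ and $\theta+5/(8\theta)\le7/4$ for $1/2\le\theta\le1$. Consequently
$$
\beta_i\le\Big(1-\frac ik\Big)g_i+2s(1-s)\Big(1+\frac{4s}n\Big)\Big(H_n-\frac18\Big).\eqno(15)
$$
In particular $\beta_i\le1+\frac9{14}(H_n-\frac18)\le H_n$, since $H_n\ge H_7$.

For $0<i<n$ put $i':=\min(i,n-i)$. If $b_i=b_{n-i}$, then
$$
\sum_{i=1}^{n-1}\frac{b_i}i=\sum_{i=1}^{n-1}\frac{b_i}{2ns(1-s)},\qquad s=\frac{i'}n.
$$
Since $\sum i'=\lfloor n^2/4\rfloor$, the second terms in (15) contribute at most $H_n-\frac18$ to $B$. The mean value of $n-i'$ is at most $(3n-1)/4$, so
$$
\sum_{i=1}^{n-1}\frac{i'}i=\frac n2\sum_{i=1}^{n-1}\frac1{n-i'}\ge\frac{2n(n-1)}{3n-1}\ge\frac k2.
$$
If every $g_i$ were replaced by $1$, the first terms in (15), together with $\beta_n/n$, would thus contribute at most $H_n-\frac12$. The coefficients of $g_1$ and $g_2$ in this contribution are
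$$
\frac{n^2}{n^2-1}\ge1,\qquad\frac{n(n-1)}{2(n+1)(n-2)}\ge\frac12.
$$
By (6),
$$
B\le2H_n-\frac18-\frac12-\frac{20}{63}-\frac19<2H_n-1.
$$
This proves (14).

By symmetry it suffices to consider $0<x\le k/2$. Put $\tau:=nx/k$ and $\tilde p(\tau):=\prod_{i=1}^n(1-\tau/i)$. Lagrange's formula gives
$$
|If(x)-\tilde p(\tau)f(0)|\le\sum_{i=1}^n\beta_i\Big|\frac{\tau\,\tilde p(\tau)}{\tau-i}\Big|=:T(\tau).
$$
Let $\tau\le1$ and $z:=(H_n-1)\tau$. Since $(1-\tau)/(i-\tau)\le1/i$, we obtain from (14)
$$
\tilde p(\tau)+T(\tau)\le\big(1+(B-1)\tau\big)\prod_{i=2}^n\Big(1-\frac\tau i\Big)\le(1+2z)e^{-z}\le\frac2{\sqrt e}<1.214.\eqno(16)
$$

\medskip
{\it Case $0<x<1$.} We have $q(x)\le\tilde p(\tau)$. Indeed,
$$
\prod_{i=1}^n\frac{1-\tau/i}{1-x/i}\ge1+\frac xk\,H_n\ge1+\frac xk\cdot\frac{k-m}{m-x}=\frac{1-x/k}{1-x/m}.
$$
The integral in (1) is at most $\int_x^1|q'|=q(x)$ in modulus. Hence
$$
|f(x)-\tilde p(\tau)f(0)|\le\big(\tilde p(\tau)-q(x)\big)+q(x)+0.786.
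$$
By (16), $|f(x)-If(x)|\le0.786+1.214=2$.

\medskip
{\it Case $1\le x\le k/2$.} In view of (2), it is enough to show that $|If(x)|\le3/2$. For $\tau\le1$ this follows from (16). Otherwise, by continuity, we may take $\tau=j+\sigma$ with $1\le j\le n/2$ and $0<\sigma<1$. Formula (10), with $n$ in place of $k$, gives $|\tau\,\tilde p(\tau)|\le\sigma(1-\sigma^2)/n$. Therefore, by (14),
$$
|If(x)|\le\frac{H_n}n\,\sigma(1-\sigma^2)\Big(\frac1\sigma+\frac1{1-\sigma}+2H_n\Big)\le\frac{H_n(2+0.77H_n)}n.
$$
The last expression decreases for $n\ge7$ and is less than $1.49$ for $n=7$. The proof of Theorem 2 is complete.

\begin{thebibliography}{GKS}

\bibitem[BK]{BK} A. G. Babenko, Yu. V. Kryakin, \emph{On the Jackson constants for algebraic approximation of continuous functions}, arXiv:1705.05614.

\bibitem[D]{D} I. G. Danilenko, \emph{On the Sendov problem on the Whitney interpolation constant}, Ukrainian Math. J. 50 (1998), 831--833.

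\bibitem[GKS]{GKS} J. Gilewicz, Yu. V. Kryakin, I. A. Shevchuk, \emph{Boundedness by 3 of the Whitney interpolation constant}, J. Approx. Theory 119 (2002), 271--290.

\bibitem[K1]{K1} Yu. V. Kryakin, \emph{On Whitney's theorem and constants}, Russian Acad. Sci. Sb. Math. 81 (1995), 281--295.

\bibitem[K2]{K2} Yu. V. Kryakin, \emph{On functions with bounded $n$th differences}, Izv. Math. 61 (1997), no. 2.

\bibitem[K3]{K3} Yu. Kryakin, \emph{Bohr--Favard inequality for differences and constants in Jackson--Stechkin theorem}, arXiv:math/0512048.

\bibitem[K4]{K4} Yu. Kryakin, \emph{Whitney's theorem for oscillating on $\mathbb R$ functions}, arXiv:math/0612442.

\bibitem[S1]{S1} Bl. Sendov, \emph{On the constants of H. Whitney}, C. R. Acad. Bulgare Sci. 35 (1982), 431--434.

\bibitem[S2]{S2} Bl. Sendov, \emph{On the theorem and constants of H. Whitney}, Constr. Approx. 3 (1987), 1--11.

\bibitem[W]{W} H. Whitney, \emph{On functions with bounded $n$th differences}, J. Math. Pures Appl. 36 (1957), 67--95.

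\bibitem[Z1]{Z1} O. D. Zhelnov, \emph{Whitney constants are bounded by 1 for $k=5,6,7$}, East J. Approx. 8 (2002), 1--14.

\bibitem[Z2]{Z2} O. D. Zhelnov, \emph{Whitney interpolation constants bounded by 2 for $k=5,6,7$}, Ukra\"{\i}n. Mat. Zh. 55 (2003), 546--549.

\bibitem[ZN]{ZN} V. V. Zhuk, G. I. Natanson, \emph{On the theory of cubic periodic splines over equidistant knots}, Vestnik Leningrad. Univ. Mat. Mekh. Astronom. (1984), no. 1, 5--11.

\end{thebibliography}

\end{document}
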